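\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\LP}{\mathit{OPT}_{LP}}

\begin{document}

\title{A Simple Proof for Multiple Traveling Salesmen\\ in Asymmetric Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-Person Asymmetric Traveling Salesmen Path problem ($k$-ATSPP), the $n$ nodes of an asymmetric metric must be covered as cheaply as possible by $k$ paths from $s$ to $t$. Friggstad proved that, for every integer $b \geq 1$, between $k$ and $k+\frac kb$ covering paths can be found at $O(b\log n)$ times the value of the natural LP relaxation. We give a short proof of this theorem that relies only on two textbook facts about bipartite matchings.

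The key step is a statement about arbitrary paths. If $m$ paths from $s$ to $t$ visit every node at least $r$ times, then $\lfloor m/r\rfloor$ paths of at most twice the total cost visit every node. It therefore suffices to run the classical cycle cover algorithm, set aside the paths it produces, and reduce their number once at the end.
\end{abstract}

\section{Introduction}

We study the problem of visiting a set of locations with several salesmen who share a starting point and a destination. An \emph{asymmetric metric} is a complete directed graph $G=(V,A)$ on $n$ nodes whose arc costs $d_{uv}\geq 0$ obey $d_{uv}\leq d_{uw}+d_{wv}$. An instance of $k$-ATSPP consists of such a metric, distinct nodes $s,t$, and an integer $k\geq1$. A solution is a list of $k$ paths from $s$ to $t$ that together visit all of $V$, and its cost is the sum of the path costs. The case $k=1$ is known as ATSPP, and the analogous problem for one closed tour is ATSP.

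Covering the nodes cheaply with about $k\log n$ paths is easy. The hard part is to bring the number of paths close to $k$, since a salesman who has reached $t$ may have no cheap way back to $s$.

\subsection{Related Work}

Frieze, Galbiati, and Maffioli \cite{fgm} approximate ATSP within $\log_2 n$ by repeatedly computing a cycle cover and keeping one node from each cycle. Williamson \cite{williamson} showed that this guarantee holds against the Held-Karp relaxation. Lam and Newman \cite{ln} used covers by a path and cycles to get an $O(\sqrt n)$-approximation for ATSPP, which Chekuri and P\'al \cite{cp} improved to $O(\log n)$. The integrality gap for ATSPP was bounded by $O(\sqrt n)$ by Nagarajan and Ravi \cite{nr} and by $O(\log n)$ by Friggstad, Salavatipour, and Svitkina \cite{fss}. The gaps for both ATSP and ATSPP are now known to be constant \cite{stv,ktv}.

For $k$-ATSPP, an $O(k^2\log n)$-approximation appears in \cite{fss}. Friggstad \cite{friggstad} then obtained the bicriteria bound that is our subject. His proof has three parts. The first, taken from \cite{fss}, adds path/cycle covers to a flow that is kept acyclic by subtracting a circulation in every iteration. A system of labels, together with a structural claim about these circulations, limits the flow that a node can lose. The second part scales the final flow into a polytope and makes its value integral by augmenting along ``sawtooth'' paths. The third compares the covers with the LP by the splitting off theorem of Frank \cite{frank} and Jackson \cite{jackson}.

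Recently, Christalla and Traub \cite{ct} removed the factor $\log n$ from the bicriteria bound. Their result is stronger than the one proved here, but its proof adapts the constant-factor algorithms for ATSP so that they preserve the degree of a given node. For constant $k$, Li \cite{li} reduces the problem to ATSP with arbitrarily small loss. That guarantee is relative to the integer optimum.

\subsection{Our Results}

Let $\LP$ be the value of LP (\ref{lp}) below, which is the relaxation used in \cite{friggstad}. We give a new proof of the main theorem of that paper, in the following form.

\begin{theorem}\label{thm:main}
Given a $k$-ATSPP instance and an integer $b\geq1$, we can efficiently find $k+\lfloor k/b\rfloor$ paths from $s$ to $t$ that visit all nodes and have total cost at most $2(b+1)\lfloor\log_2 n\rfloor\cdot\LP$.
\end{theorem}

With $b=k+1$ this gives exactly $k$ paths of cost $O(k\log n)\cdot\LP$. The new ingredient is the next theorem, which involves no LP and assumes nothing about the order in which the paths visit their nodes.

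\begin{theorem}\label{thm:thin}
Let $1\leq r\leq m$ be integers and let $W\subseteq V-\{s,t\}$. Suppose we are given $m$ paths from $s$ to $t$, of total cost $D$, such that each node of $W$ is on at least $r$ of them. Then we can efficiently find $\lfloor m/r\rfloor$ paths from $s$ to $t$, of total cost at most $2D$, that visit all of $W$.
\end{theorem}

Because of Theorem \ref{thm:thin}, our main loop maintains no flow and extracts no circulations. It only meets disjoint simple cycles, and its analysis takes three sentences. The other two parts of the earlier proof become more elementary as well. One edge coloring replaces the polytope and the sawtooth paths, and a calculation with matching duals replaces the splitting off theorem.

Several ideas are borrowed. The loop is that of \cite{fgm}. Using a doubling argument to keep each surviving node on a path in most iterations comes from \cite{fss}. The number of iterations, and the use of matching integrality on an acyclic flow with equal node degrees, come from \cite{friggstad}. The exchange step in Lemma \ref{lem:prefix} is the trading cycle, or envy cycle, argument from allocation problems \cite{ss,lmms}, applied here to prefixes of paths. The level sets in Lemma \ref{lem:cover} play the role of the moats used in geometric duality \cite{jp}.

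Section \ref{sec:main} proves both theorems, and Section \ref{sec:future} lists two remaining questions.

\section{A Bicriteria Approximation for $k$-ATSPP}\label{sec:main}

We first present the algorithm and analyze it assuming Theorem \ref{thm:thin}. We then prove that theorem, and finally compare the cost with the LP.

\subsection{Preliminaries}

Write $\delta^+(S)$ and $\delta^-(S)$ for the sets of arcs leaving and entering $S\subseteq V$, and $x(B)$ for the sum of $x$ over a set of arcs $B$. The relaxation is
\begin{align}
\text{minimize:}\quad & \sum_{uv\in A} d_{uv}x_{uv} \label{lp}\\
\text{subject to:}\quad & x(\delta^+(v))=x(\delta^-(v))=1 && \forall\, v\in V-\{s,t\} \notag\\
& x(\delta^+(s))=x(\delta^-(t))=k \notag\\
& x(\delta^-(s))=x(\delta^+(t))=0 \notag\\
& x(\delta^+(S))\geq 1 && \forall\, \{s\}\subseteq S\subsetneq V \label{cut}\\
& x_{uv}\geq 0 && \forall\, uv\in A. \notag
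\end{align}

We set $d_{vv}=0$, and a single node counts both as a path and as a closed walk. Collections of paths or arcs may contain repetitions. \emph{Shortcutting} a path means deleting nodes from its node sequence, which never increases its cost. Suppose a closed walk avoids $s$ and $t$ and shares a node with an $s$-$t$ path. To \emph{graft} the walk, insert it at that node and skip repeated visits. The resulting path visits the nodes of both and costs at most the sum of their costs.

\begin{definition}
A \emph{$k$-path/cycle cover} of $W\subseteq V-\{s,t\}$ consists of $k$ paths from $s$ to $t$ with internal nodes in $W$, and cycles in $W$ with at least two nodes each, such that every node of $W$ is visited exactly once.
\end{definition}

Equivalently, a cover is an integer solution of a transportation problem. Node $s$ supplies $k$ units, node $t$ demands $k$ units, each node of $W$ supplies one unit and demands one unit, and no node ships to itself. A cheapest cover can thus be found by bipartite matching. We use two classical facts. The first is integrality and duality for this transportation problem \cite[Chapter 21]{schrijver}, and the second is K\H{o}nig's edge coloring theorem \cite[Chapter 20]{schrijver}.

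\begin{fact}\label{fact:dual}
There are real numbers $\alpha_u$ for $u\in W\cup\{s\}$ and $\beta_v$ for $v\in W\cup\{t\}$, with $\alpha_u+\beta_v\leq d_{uv}$ whenever $u\neq v$, such that a cheapest $k$-path/cycle cover of $W$ costs $k(\alpha_s+\beta_t)+\sum_{w\in W}(\alpha_w+\beta_w)$.
\end{fact}

\begin{fact}\label{fact:konig}
The edges of a bipartite multigraph with maximum degree $r$ can be partitioned into $r$ matchings in polynomial time.
\end{fact}

\subsection{The Algorithm}

Let $\ell=\lfloor\log_2 n\rfloor\geq 1$. The procedure is given as Algorithm \ref{alg}.

\begin{algorithm}[ht]
\caption{Covering $V$ with $k+\lfloor k/b\rfloor$ paths.}\label{alg}
\begin{algorithmic}[1]
\State Let $W\leftarrow V-\{s,t\}$ and give each node of $W$ weight $1$.
\For{$(b+1)\ell$ iterations}
\State Compute a cheapest $k$-path/cycle cover of $W$ and store its paths and cycles.
\State In each cycle, move all weight to one lightest node and remove the other nodes from $W$.
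\EndFor
\State Apply Theorem \ref{thm:thin} to $W$ and the stored paths, with $r=b\ell$. \label{step:thin}
\State Graft the stored cycles into the resulting paths, latest iteration first, and return the paths. \label{step:graft}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:often}
After the loop, each node of $W$ is on at least $b\ell$ stored paths.
\end{lemma}
\begin{proof}
Whenever a node is on a cycle and stays in $W$, its weight at least doubles. The total weight is less than $n$, so this happens to it at most $\ell$ times. In every other iteration it is on a path.
\end{proof}

So the hypothesis of Theorem \ref{thm:thin} holds in Step \ref{step:thin}. Taking that theorem for granted until the next subsection, we get the following.

\begin{lemma}\label{lem:alg}
Algorithm \ref{alg} returns $k+\lfloor k/b\rfloor$ paths from $s$ to $t$ that visit all nodes. Their cost is at most twice the total cost of the covers computed in the loop.
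\end{lemma}
\begin{proof}
There are $m=k(b+1)\ell$ stored paths, so Step \ref{step:thin} yields $\lfloor m/r\rfloor=k+\lfloor k/b\rfloor$ paths that visit the final set $W$. Suppose the current paths visit all nodes that were in $W$ after iteration $i$. Each cycle of iteration $i$ contains such a node, so these cycles can be grafted. The paths then visit all nodes that were in $W$ before iteration $i$. By induction, they visit all of $V$ after Step \ref{step:graft}. We pay at most twice for the stored paths and once for the stored cycles.
\end{proof}

\subsection{Finding the Paths in Step \ref{step:thin}}

If the given paths all follow one linear order of the nodes, then Theorem \ref{thm:thin} is a direct consequence of Fact \ref{fact:konig}. To sort the nodes into such an order, we would start with a node that has no predecessor on any path. There may be no such node. However, there is always a node whose predecessors can all be collected by a closed walk made of prefixes of the paths.

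\begin{lemma}\label{lem:prefix}
Given nonempty paths $P_1,\dots,P_m$ with arbitrary endpoints, where $m\geq1$, we can efficiently find a node $a$ and a closed walk $C$ through $a$ such that
\begin{enumerate}
\item[(a)] as a multigraph, $C$ is a union of prefixes of the paths, at most one from each path, and
\item[(b)] every node that comes before $a$ on some path is on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a prefix $Q_i$ of each $P_i$ and call its last node $e_i$. Initially $Q_i$ is just the first node of $P_i$. Define a digraph on $\{1,\dots,m\}$ with an arc $i\to j$ whenever $e_j$ lies on $P_i$ strictly after $e_i$. While this digraph has a directed cycle, choose one, simultaneously extend $Q_i$ up to $e_j$ for each of its arcs $i\to j$, and update the digraph. Each such step lengthens the prefixes, so there are at most $mn$ steps.

A step only permutes the list $e_1,\dots,e_m$. Hence every node is the end of as many prefixes as it is the start of, and in the multigraph union of the $Q_i$ every node has equal indegree and outdegree.

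The final digraph is acyclic, so some index $j$ has no entering arc. Let $a=e_j$, and let $C$ be an Eulerian circuit of the component of the union that contains $a$. Each $Q_i$ is inside this component or disjoint from it, which gives (a). If $a$ is on $P_i$, then it is on $Q_i$, because $i\to j$ is not an arc. So all of $Q_i$ is on $C$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
By shortcutting, assume that all internal nodes of the paths are in $W$ and that each node of $W$ is on exactly $r$ paths.

\emph{Sorting.} Make a working copy of each path, without $s$ and $t$. For $j=1,2,\dots$, apply Lemma \ref{lem:prefix} to the nonempty copies to get $a_j$ and $C_j$, and delete the nodes of $C_j$ from all copies. Stop when all copies are empty, say after $q$ rounds. The node sets of $C_1,\dots,C_q$ partition $W$.

A copy that contributes a prefix to $C_j$ loses that entire prefix, so its cost drops by at least the cost of the prefix. No copy ever becomes more expensive. By (a), the walks $C_1,\dots,C_q$ therefore cost at most $D$ in total.

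If $j<j'$, then $a_{j'}$ is still present in round $j$ and is not on $C_j$. By (b), no path visits $a_{j'}$ before $a_j$. Now shortcut the $m$ paths from $s$ to $t$ past all internal nodes other than $a_1,\dots,a_q$, and let $F$ be the multiset of their arcs. Then $F$ costs at most $D$, and all its arcs go forward in the order $s,a_1,\dots,a_q,t$.

\emph{Coloring.} View $F$ as a bipartite multigraph with tails on the left and heads on the right. Each $a_j$ appears on both sides with degree $r$. Split $t$ into $m$ vertices of degree $1$. Split $s$ into $\lfloor m/r\rfloor$ vertices of degree $r$ and one spare vertex of degree less than $r$, possibly $0$. By Fact \ref{fact:konig}, $F$ can be partitioned into $r$ matchings. Each of them covers every vertex of degree $r$, and at least one of them, say $M$, misses the spare vertex.

Thus $M$ has exactly $\lfloor m/r\rfloor$ arcs leaving $s$, and one arc entering and one arc leaving each $a_j$. Since its arcs go forward, $M$ has no cycle. So it consists of $\lfloor m/r\rfloor$ paths from $s$ to $t$ that visit $a_1,\dots,a_q$ and cost at most $D$. Grafting each $C_j$ at $a_j$ covers $W$ and adds at most $D$.
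\end{proof}

\subsection{Bounding the Integrality Gap}

It remains to bound the cost of one cover. The next lemma is proved in \cite{fss,friggstad} by splitting off. We derive it from Fact \ref{fact:dual} instead.

\begin{lemma}\label{lem:cover}
Every $W\subseteq V-\{s,t\}$ has a $k$-path/cycle cover of cost at most $\LP$.
\end{lemma}
\begin{proof}
Take $\alpha,\beta$ from Fact \ref{fact:dual} and let $U=W\cup\{s\}$. For $w\in W$ and $v\in V-\{s\}$ define
\[
p(v)=\min_{u\in U}\,(d_{uv}-\alpha_u),\qquad
p_w(v)=\min_{u\in U-\{w\}}(d_{uv}-\alpha_u),\qquad
p(s)=p_w(s)=-\alpha_s .
\]
Along an arc $uv$ with $v\neq s$, each of these functions increases by at most $d_{uv}$. For $u=s$ this holds by definition, and otherwise it follows from the triangle inequality.

Let $h_w=p_w-p\geq0$. We have $h_w(v)>0$ only if $w$ is the unique minimizer in $p(v)$, so for each $v$ this happens for at most one $w$. Consequently, every arc $uv$ with $v\neq s$ satisfies
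\begin{equation}\label{eq:arc}
d_{uv}\;\geq\; p(v)-p(u)+\sum_{w\in W}\max\{0,\,h_w(v)-h_w(u)\},
\end{equation}
because the right side equals either $p(v)-p(u)$ or $p_w(v)-p_w(u)$ for some $w$.

Let $x$ be an optimum solution of LP (\ref{lp}). For $w\in W$ and $0\leq\theta<h_w(w)$, the set $S_\theta=\{v:h_w(v)\leq\theta\}$ contains $s$ but not $w$. So Constraints (\ref{cut}) give
\[
\sum_{uv\in A}x_{uv}\max\{0,\,h_w(v)-h_w(u)\}=\int_0^\infty x(\delta^+(S_\theta))\,d\theta\;\geq\; h_w(w).
\]
Multiply (\ref{eq:arc}) by $x_{uv}$ and sum. As $x$ is an $s$-$t$ flow of value $k$ that never enters $s$, we obtain
\[
\LP\;\geq\; k\,(p(t)-p(s))+\sum_{w\in W}h_w(w).
\]
The inequalities in Fact \ref{fact:dual} give $p(t)\geq\beta_t$ and $p_w(w)\geq\beta_w$, and $d_{ww}=0$ gives $p(w)\leq-\alpha_w$. So the right side is at least $k(\alpha_s+\beta_t)+\sum_{w\in W}(\alpha_w+\beta_w)$, the cost of a cheapest cover.
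\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Algorithm \ref{alg} computes $(b+1)\ell$ covers, each of cost at most $\LP$ by Lemma \ref{lem:cover}. Lemma \ref{lem:alg} now gives the stated number of paths and the cost bound $2(b+1)\ell\cdot\LP$. Replacing $b$ by $\min\{b,k+1\}$ does not change $\lfloor k/b\rfloor$ and only lowers this bound. The running time is then polynomial in $k$ and the size of the metric.
\end{proof}

The factor $2$ can be almost entirely avoided. In Step \ref{step:thin} both $m$ and $r$ are multiples of $\ell$, so at least $\ell$ of the matchings miss the spare vertex. The cheapest of them costs at most $D/\ell\leq(b+1)\cdot\LP$. Choosing it as $M$ gives total cost at most $(b+1)(\ell+1)\cdot\LP$, compared with $(b+1)\ell\cdot\LP$ in \cite{friggstad}.

\section{Future Directions}\label{sec:future}

Theorem \ref{thm:thin} loses only a constant factor, so the logarithm in Theorem \ref{thm:main} comes entirely from the repeated covers. Can Theorem \ref{thm:thin} be combined with an ATSP algorithm, used as a black box, to give a short proof of the $O(b)$ bound in \cite{ct}?

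For exactly $k$ paths, our guarantee and that of \cite{ct} both grow linearly with $k$. The argument here does not settle Friggstad's question of whether this dependence can be reduced when $k$ is part of the input.

\end{document}
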